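# Topological discrete kinks of every velocity

Claude

*Autonomous unpublished manuscript*

**Abstract.** It is proved that every $(1+1)$-dimensional nonlinear Klein-Gordon model with a kink joining two massive vacua has a Hamiltonian discretization in which the kink travels without radiating at every velocity $|v|\le1$, provided the lattice spacing $h$ is small enough. The discrete system has the standard kinetic energy and a nearest neighbour potential which does not depend on $v$. It obeys the continuum Bogomol'nyi bound exactly, and static kinks attain this bound at every position. The potential is the envelope of a family of Bogomol'nyi bounds, one for each speed. The construction is illustrated with the twiston model and compared with earlier methods, which give static kinks, kinks of isolated velocities, or special equations of motion outside this Hamiltonian class.

## 1 Introduction

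A relativistic field theory placed on a spatial lattice loses two symmetries, and its solitons feel both losses. Without continuous translations, a static kink generally has preferred positions, separated by the Peierls-Nabarro (PN) barrier. Without boosts, a moving kink generally emits phonons and slows down [1].

The first problem is well understood. Speight and Ward [2] removed the PN barrier from the sine-Gordon model by discretizing so that the Bogomol'nyi argument [3] survives. Speight [4] extended this to a general nonlinear Klein-Gordon model. He proved that, for small $h$, his nearest neighbour system has static kinks which saturate the continuum energy bound and may be centred anywhere. Many other barrier-free systems have since been derived from two-point maps and discretized first integrals [5, 6, 7, 8].

The second problem is harder, because a moving lattice kink is always in resonance with some phonon. Each resonance imposes a condition on a radiationless kink, and the number of resonances is unbounded as $v\to0$ [9]. Oxtoby, Pelinovsky and Barashenkov [10] studied three barrier-free $\phi^4$ lattices, including the topological one, and found radiationless kinks only at isolated velocities. One can design a lattice to carry a kink of one chosen velocity [11, 12], but the lattice then depends on that velocity.

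The closest earlier result is due to Barashenkov and van Heerden [13], who found discrete sine-Gordon and $\phi^4$ equations with explicit kinks of arbitrary velocity. Their derivation uses identities special to those two models. It also multiplies the acceleration by a function of the neighbouring fields, so that the force no longer derives from a nearest neighbour potential energy. Integrable lattice versions of the sine-Gordon model [14] are likewise special to that model, and have Hamiltonians of a nonstandard form.

We shall show that both problems can be solved together, for a general potential, within the class of systems used in [4]: unit masses with a symmetric nearest neighbour interaction. Our system has the Bogomol'nyi bound and the continuous family of static kinks obtained there. It also has exact monotonic travelling kinks for all $v\in[-1,1]$. To our knowledge, no Klein-Gordon discretization in this class was previously known to support such kinks on any interval of velocities.

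## 2 Relativistic kinks

The continuum model has Lagrangian $E_K-E_P$, where
$$E_K=\frac12\int\dot\phi^2\,dx,\qquad E_P=\int\Big[\frac12\phi_x^2+V(\phi)\Big]dx,\qquad V=\frac12F^2 .$$
Let $u_0<u_1$ be adjacent zeros of $F$, with $m_i:=|F'(u_i)|>0$. Choose the sign of $F$ so that it is positive on $I=(u_0,u_1)$. We assume that $F$ is smooth, and real analytic near $u_0$ and $u_1$. The case $F\in C^1$, allowed in [4], is treated at the end of section 4.

Let $G'=F$, $M=G(u_1)-G(u_0)$ and $\bar u=\frac12(u_0+u_1)$. The static kink $\phi_K$ solves $\phi_K'=F(\phi_K)$ with $\phi_K(0)=\bar u$. It has the boundary behaviour
$$\phi\to u_0\quad(x\to-\infty),\qquad \phi\to u_1\quad(x\to\infty).\tag{1}$$

For any $\gamma$ and $p$,
$$\tfrac12p^2+V(\phi)=\gamma G'(\phi)p-(\gamma^2-1)V(\phi)+\tfrac12[p-\gamma F(\phi)]^2.\tag{2}$$
Taking $p=\phi_x$ and $\gamma=1$ gives the Bogomol'nyi bound $E_P\ge M$. For $\gamma=(1-v^2)^{-1/2}$, the square vanishes on the boosted kink $\phi_K(\gamma(x-vt))$, and $(\gamma^2-1)V$ is the kinetic energy density of that kink. Hence, for $\phi\in I$ and $\phi_x>0$,
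$$\tfrac12\phi_x^2+V=\max_{\gamma>0}\big[\partial_x(\gamma G(\phi))-(\gamma^2-1)V\big].\tag{3}$$
So the potential energy density can be recovered from the family of moving kinks, as an envelope of total derivatives minus kinetic energies. We shall discretize this formula.

## 3 Envelope discretization

Now let $x\in h\mathbb Z$ and $\phi_\pm(x)=\phi(x\pm h)$. We consider systems with
$$E_K=\frac h2\sum_x\dot\phi^2,\qquad E_P=h\sum_xU(\phi,\phi_+),$$
where $U$ is symmetric. With subscripts denoting partial derivatives, the field equation is
$$\ddot\phi=-U_1(\phi,\phi_+)-U_2(\phi_-,\phi).\tag{4}$$
The conventional discretization has $U=U^0$, where
$$U^0(\phi,\psi)=\frac{(\psi-\phi)^2}{2h^2}+\frac{V(\phi)+V(\psi)}2 .$$

As in the inverse method [11], we choose the kinks first and the potential afterwards. Take a family of increasing profiles solving $\Phi'=f(\Phi,\theta)$, and assign to each a squared speed $\lambda(\theta)$. Write $D=\partial/\partial\theta$, and define $T$ and $g$ by
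$$T(\phi,\theta)=\tfrac12\lambda f^2,\qquad \int_\phi^{g(\phi,\theta)}\frac{d\xi}{f(\xi,\theta)}=h.\tag{5}$$
Thus $T$ is the kinetic energy density, and $\phi_+=g(\phi,\theta)$ is the two-point map of the profile, in the sense of [6]. For a function $P(\phi,\theta)$, which will replace $\gamma G$, put
$$K(\phi,\psi,\theta)=\frac{P(\psi,\theta)-P(\phi,\theta)}h-\frac{T(\phi,\theta)+T(\psi,\theta)}2.\tag{6}$$
We require $DK=0$ when $\psi=g(\phi,\theta)$. In terms of $Q=DP$, this reads
$$Q(g,\theta)-Q(\phi,\theta)=\frac h2\big[DT(\phi,\theta)+DT(g,\theta)\big].\tag{7}$$

If $Dg>0$, the equation $\psi=g(\phi,\theta)$ determines $\theta=\Theta(\phi,\psi)$, and we may define the envelope
$$\hat U(\phi,\psi)=K(\phi,\psi,\Theta(\phi,\psi)).\tag{8}$$
By (7), $\hat U_1=K_1$ and $\hat U_2=K_2$ at $\theta=\Theta$. Along any one profile the terms in $P$ cancel, so
$$-\hat U_1(\phi,\phi_+)-\hat U_2(\phi_-,\phi)=T_\phi=\lambda ff_\phi=\lambda\Phi''.\tag{9}$$
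Hence $\Phi(x-vt-x_0)$ solves (4) with $U=\hat U$ whenever $v^2=\lambda(\theta)$. A single potential serves the whole family. This is a discrete form of the classical Weierstrass construction of a field of extremals.

There are two obstacles. First, if $Q$ has limits at the vacua, then summing (7) along a profile shows that
$$h\sum_{n\in\mathbb Z}(DT)(\Phi(z+nh),\theta)\quad\text{is independent of }z.\tag{10}$$
This sum rule is a nonlinear constraint on $f$. Second, all the curves $\psi=g(\phi,\theta)$ meet at the points $(u_i,u_i)$, where $\Theta$ is discontinuous. There is no reason for $\hat U$ to be twice differentiable at the vacua.

## 4 Continuity of the velocity spectrum

The idea of the proof is to deal with the two obstacles in different parts of $I$. Near each vacuum, the conventional system already has an exact travelling tail for every speed. Using these tails makes $\hat U$ equal to $U^0$ there. We then join the tails, and enforce (10) by a small correction in the middle of $I$.

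**Theorem.** *Fix an integer $k\ge2$. There exists $h_*>0$ such that, for each $h\in(0,h_*)$, there is a symmetric function $W\in C^k(\mathbb R^2)$, compactly supported in $I\times I$, for which the system with $U=U^0+W$ has the following properties.*

*(a) For every $v\in[-1,1]$ there is a strictly increasing profile $\Phi_v:\mathbb R\to I$, with $\Phi_v(0)=\bar u$, such that*
$$\phi(x,t)=\Phi_v(x-vt-x_0)$$
*solves (4) for every $x_0\in\mathbb R$. The profile approaches $u_0$ and $u_1$ exponentially, and $\Phi_v(z)$ is $C^k$ in $(z,v)$.*

*(b) Every $\phi:h\mathbb Z\to\mathbb R$ satisfying (1) has $E_P\ge M$. Equality holds if and only if $\phi(x)=\Phi_0(x-x_0)$ for some $x_0\in\mathbb R$.*

*(c) For each $R>0$, the function $(\phi,p)\mapsto W(\phi,\phi+hp)$ has $C^k$ norm at most $C_Rh^2$ on $\mathbb R\times[-R,R]$, where $C_R$ is independent of $h$. So the system has the correct continuum limit, to second order.*

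*(d) For each $v_0<1$, uniformly in $|v|\le v_0$ and $z\in\mathbb R$,*
$$\Phi_v(z)=\phi_K\Big(\frac z{\sqrt{1-v^2}}\Big)+O(h^2),\qquad E_K+E_P=\frac M{\sqrt{1-v^2}}+O(h^2).$$

*Proof:* Put $N=k+5$. Constants $C,c>0$ are independent of $h$ and $\theta$, and $h$ is taken small whenever necessary. We write $O_j(\alpha)$ for a $C^j$ function whose partial derivatives of orders $0,\dots,j$ are bounded by $C\alpha$. Let
$$S(x)=\frac{2(\cosh x-1)}{x^2}=1+\sum_{l\ge1}\sigma_lx^{2l},\qquad \sigma_l>0,\quad\sigma_1=\frac1{12},$$
and define
$$\gamma=e^\theta,\qquad\epsilon=\gamma h,\qquad\eta=\gamma^4h^2,\qquad\lambda=S(m_0\epsilon)-\gamma^{-2},\qquad\omega=\gamma^2\lambda .$$

The parameter $\theta$ ranges over $J=[\theta_-,\theta_+]$. Here $\gamma=\frac12$ at $\theta_-$, and $\eta=\eta_+:=12e^4/m_0^2$ at $\theta_+$. On $J$ we have
$$\eta\le\eta_+,\qquad\epsilon\le Ch^{1/2},\qquad\epsilon^2\le4\eta,\qquad\omega=\gamma^2-1+O_j(\eta)\ \text{ for all }j.$$
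Also $D\lambda>0$, and $\lambda$ vanishes at a point $\theta_0=O(h^2)$. Since $\lambda\ge1+\gamma^{-2}(m_0^2\eta/12-1)$, we have $\lambda(\theta_+-1)\ge1$. So each $v\in[-1,1]$ has $v^2=\lambda(\theta)$ for a unique $\theta\in[\theta_0,\theta_+-1]$.

**Step 1: the tails.** Travelling waves of the conventional system satisfy
$$\lambda\Phi''(z)=\frac{\Phi(z+h)-2\Phi(z)+\Phi(z-h)}{h^2}-V'(\Phi(z)).\tag{11}$$
We claim that there exist $\delta>0$, independent of $h$, and functions $a_i(\phi,\theta)$ on $\{|\phi-u_i|\le4\delta\}\times J$ with
$$a_i=1+O_{N+2}(\eta),\qquad a_i\ge c,\qquad a_i+Da_i\ge c,\tag{12}$$
such that solutions in $I$ of $\Phi'=\gamma F(\Phi)a_i(\Phi,\theta)$ satisfy (11) while $\Phi(z\pm h)$ lie within $4\delta$ of $u_i$.

Drop the index $i$. Define the decay rate $\kappa>0$ by
$$S(\kappa h)-m^2/\kappa^2=\lambda .\tag{13}$$
In terms of $\mu=\kappa/\gamma$, this is
$$\eta\sum_{l\ge1}\sigma_l(\mu^{2l}-m_0^{2l})\epsilon^{2l-2}+1-\frac{m^2}{\mu^2}=0 .$$
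The left side has positive $\mu$-derivative and changes sign. So $\mu$ is a smooth positive function of $(\eta,\epsilon)\in[0,\eta_+]\times[0,1]$, equal to $m$ when $\eta=0$. On such functions $D=4\eta\partial_\eta+\epsilon\partial_\epsilon$. Therefore $\mu\ge c$ and $\mu=m+O_j(\eta)$ for all $j$. Differentiating (13),
$$\frac{D\kappa}\kappa=\frac{2+\eta m_0S'(m_0\epsilon)/\epsilon}{2m^2/\mu^2+\eta\mu S'(\mu\epsilon)/\epsilon}\ge c.\tag{14}$$

Write $V'(u+w)=m^2w+\sum_{l\ge2}\beta_lw^l$. We seek a solution of (11) in the form
$$\Phi=u+w,\qquad w=\sum_{n\ge1}c_ny^n,\qquad y=e^{\pm\kappa z},\qquad c_1=\pm1,$$
with upper signs at $u_0$ and lower signs at $u_1$. For $n\ge2$, the equation becomes the recursion
$$d_nc_n=\text{coefficient of }y^n\text{ in }\sum_{l\ge2}\beta_lw^l .\tag{15}$$
Here $d_n=d_n^0+e_n$, where $d_n^0=(n^2-1)m^2$ and
$$e_n=n^2\kappa^2[S(n\kappa h)-S(\kappa h)]=n^2\eta\sum_{l\ge1}\sigma_l(n^{2l}-1)\mu^{2l+2}\epsilon^{2l-2}\ge0 .$$

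Applying $D^j$ multiplies the $l$-th term of $e_n$ by at most $Cl^j$ in modulus. Since $(x\partial_x)^jS\le C(1+x)^j(S-1)$ for $x\ge0$ and $j\ge1$, it follows that $|D^je_n|\le Cn^je_n$. Moreover $e_n/d_n\le Cn^2\eta$. Indeed, $e_n\le Cn^4\eta$ if $n\epsilon\le1$, and $n^2\eta\ge\frac14$ otherwise.

At each $\theta$, introduce the seminorms
$$|q|_n=\sum_{j=0}^{N+2}\frac{|D^jq|}{j!\,n^j}.$$
They are submultiplicative and decrease with $n$. The bounds just obtained give $1/d_n^0\le C$ and $|1/d_n-1/d_n^0|_n\le C\eta$. With this $C$, let $A=\sum_{n\ge1} A_n(\eta)y^n$ solve the majorant equation
$$A=y+C(1+\eta)\sum_{l\ge2}|\beta_l|A^l .$$
Each $A_n$ is a polynomial in $\eta$ with nonnegative coefficients. By the analytic implicit function theorem, the series for $\eta=\eta_+$ has a positive radius of convergence.

Let $w^0=\sum c_n^0y^n$ solve (15) with $d_n^0$ in place of $d_n$. Induction on $n$ gives $|c_n^0|\le A_n(0)$ and
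$$|c_n-c_n^0|_n\le A_n(\eta)-A_n(0)\le\frac\eta{\eta_+}A_n(\eta_+).$$
So $w$ converges on a fixed complex disc, on which $w=w^0+O_{N+2}(\eta)$.

Since $w=\pm y+O(y^2)$ uniformly, we may invert on a smaller fixed disc and write $y\,\partial_yw=wH(w,\theta)$. Here $H$ is analytic in $w$, $H(0,\theta)=1$, and $H=H^0+O_{N+2}(\eta)$, where $H^0$ is obtained in the same way from $w^0$. Thus $\Phi'=\pm\kappa wH$.

The function $u+w^0(e^{\pm mz})$ solves $\Phi''=V'(\Phi)$ and tends to $u$, so it satisfies $\Phi'=F(\Phi)$. Hence $F(u+w)=\pm mwH^0(w)$, and we may take
$$a_i=\frac{\mu H}{mH^0}.$$
The first part of (12) follows. At $\phi=u$ we have $a_i=\mu/m$ and $a_i+Da_i=(\mu/m)D\kappa/\kappa$. So the other two parts follow from (14) when $\delta$ is small. We also take $8\delta<u_1-u_0$.

**Step 2: the sum rule.** Choose fixed smooth cutoffs $0\le\chi_i\le1$, equal to $1$ within $3\delta$ of $u_i$ and to $0$ beyond $4\delta$. Then
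$$a^*=1+\chi_0(a_0-1)+\chi_1(a_1-1)$$
satisfies (12) on $\bar I\times J$. For any positive function $a(\phi,\theta)$, set
$$f=\gamma Fa,\qquad T=\omega a^2V,\qquad B:=\gamma^{-2}DT=F^2b,\qquad b=\tfrac12a^2D\lambda+\lambda a(a+Da).$$
A star marks these quantities for $a=a^*$. We have $b^*=1+O_{N+1}(\eta)$. Also $b^*\ge c$, because $\eta\le16h^2$ for $\gamma\le2$, while $\lambda\ge\frac34$ for $\gamma\ge2$.

Fix a smooth $\chi\ge0$ with $\chi(\bar u)>0$, supported in a compact interval $X\subset(u_0+4\delta,u_1-4\delta)$. Note that $a^*=1$ on $X$. For $1\le j\le N$, let $\mathcal K_j$ be the set of $a\in C^j(\bar I\times J)$ which equal $a^*$ for $\phi\notin X$, and for which all derivatives of $a-a^*$ of orders $0,\dots,j$ are bounded by $\frac12$. For $a\in\mathcal K_j$ put
$$s(\phi,\theta)=\int_{\bar u}^\phi\frac{d\xi}{F(\xi)a(\xi,\theta)},$$
and let $Y(s,\theta)$ be its inverse in the first variable. The profile is then $\Phi(z)=Y(\gamma z,\theta)$, and the lattice spacing in $s$ is $\epsilon$.

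Call $q(s,\theta)$ *$j$-localized* if $q$ and $q_s$ are $O_j(e^{-c|s|})$. We have
$$Y_s=Fa,\qquad DY=-Fa\,Ds,\qquad|D^ls|\le C|s|,\qquad F(Y)\le Ce^{-c|s|}.$$
By induction, each derivative of $Y$ of order $1,\dots,j$ is bounded by $CF(Y)(1+|s|)^j$. Hence $B^*\circ Y$ and $\chi\circ Y$ are $j$-localized, uniformly for $a\in\mathcal K_j$. No derivative is lost here, since $Y_s=Fa$ is as regular as $Y$.

Define the trapezoidal sums
$$\Sigma^\pm q(s)=\epsilon\Big[\tfrac12q(s)+\sum_{n\ge1}q(s\pm n\epsilon)\Big],\qquad\Sigma=\Sigma^++\Sigma^- .$$
The usual error bounds are
$$\Big|\Sigma^\pm q(s)-\int_0^\infty q(s\pm t)\,dt\Big|\le\epsilon^l\int_0^\infty|\partial_s^lq(s\pm t)|\,dt,\qquad l=1,2.\tag{16}$$
These can be differentiated. The operator $\partial_s$ commutes with the sum and the integral. Since $D\epsilon=\epsilon$, the operator $D$ acts on both by applying $D+1+t\partial_t$ to the function $q(s\pm t,\theta)$. So, for $j$-localized $q$ and bounded $s$, the error in (16) is both $O_j(\epsilon)$ and $O_{j-1}(\epsilon^2)$.

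Now put
$$\nu(\theta)=\int_{\mathbb R} B^*\circ Y\,ds,\qquad r=\frac{\nu-\Sigma(B^*\circ Y)}{\Sigma(\chi\circ Y)},\qquad\rho(\phi,\theta)=\chi(\phi)\,r(s(\phi,\theta),\theta).$$
The denominator equals $\int_I\chi/(Fa)\,d\phi+O(\epsilon)\ge c$. Thus $r$ is $\epsilon$-periodic in $s$, and
$$\rho=O_j(\epsilon),\qquad\rho=O_{j-1}(\epsilon^2).\tag{17}$$
If $B=B^*+\rho$, then periodicity of $r$ gives
$$\Sigma(B\circ Y)=\Sigma(B^*\circ Y)+r\,\Sigma(\chi\circ Y)=\nu(\theta),\tag{18}$$
which is the sum rule (10). The relation $B=B^*+\rho$ holds at any fixed point of the map
$$\mathcal Ta=\Big[(a^*)^2+\frac{\mathcal A\rho}V\Big]^{1/2},\qquad\mathcal A\rho=\frac1\omega\int_{\theta_0}^\theta e^{2\theta'}\rho(\phi,\theta')\,d\theta',\tag{19}$$
where $\mathcal Ta=a^*$ for $\phi\notin X$.

The operator $\mathcal A$ preserves the classes $O_j(\epsilon^l)$ for $l=0,1,2$. For $\gamma\ge2$, this follows from $\omega\ge\frac34\gamma^2$ and $\omega=O_j(\gamma^2)$. For $\gamma\le2$, substitute $\theta'=\theta_0+\tau(\theta-\theta_0)$, and note that $\omega/(\theta-\theta_0)$ is $O_j(1)$ and at least $c$. So $\mathcal Ta-a^*=O_j(\epsilon)$, and $\mathcal T$ maps $\mathcal K_j$ into itself.

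To see that $\mathcal T$ is a contraction in the supremum norm, let $a,\tilde a\in\mathcal K_1$ and $d=\sup|a-\tilde a|$. Since $a=\tilde a$ off $X$, we have $|s-\tilde s|\le Cd$ on all of $I$. Therefore
$$|Y-\tilde Y|+|\partial_s(B^*\circ Y-B^*\circ\tilde Y)|\le Cd\,e^{-c|s|}.$$
By (16) with $l=1$, the numerators of $r$ and $\tilde r$ differ by $O(\epsilon d)$. Each numerator is $O(\epsilon)$, the denominators differ by $O(d)$, and $r_s=O(\epsilon)$. Hence $|\rho-\tilde\rho|\le C\epsilon d$, and
$$\sup|\mathcal Ta-\mathcal T\tilde a|\le Ch^{1/2}d .$$

The iterates $\mathcal T^na^*$ therefore converge uniformly. They lie in $\mathcal K_N$, so by the Arzelà-Ascoli theorem their limit $a$ lies in $\mathcal K_{N-1}$, and it is a fixed point. From now on $a$ denotes this function. It satisfies (18), and equals $a_i$ within $3\delta$ of $u_i$. Using (17) with $j=N-1$, we obtain
$$a,\,b=1+O_{k+3}(\eta),\qquad a,\ a+Da,\ b\ge c,\qquad\nu=\int_I\frac{Fb^*}a\,d\phi=M+O(\eta).\tag{20}$$

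**Step 3: the envelope.** Since $Df=\gamma F(a+Da)>0$, the map $g$ of (5) has $Dg>0$ on $I$. It extends to an increasing bijection of $\bar I$, with $g-\phi=O(\epsilon)$. So $\Theta$ is defined and $C^{k+3}$ on the open set
$$\Lambda=\{(\phi,\psi):\phi\in I,\ g(\phi,\theta_-)<\psi<g(\phi,\theta_+)\}.$$
Define $Q$ by
$$Q\circ Y=\gamma\,\Sigma^-(B\circ Y)=\gamma\nu-\gamma\,\Sigma^+(B\circ Y),\tag{21}$$
the two expressions being equal by (18). Then $Q$ is $C^{k+3}$ on $I\times J$ and satisfies (7). It tends to $0$ at $u_0$ and to $\gamma\nu$ at $u_1$.

Within $2\delta$ of $u_i$, put
$$P_i(\phi,\theta)=\int_{u_i}^\phi\frac{g(\xi,\theta)-g^{-1}(\xi,\theta)}{2h}\,d\xi .$$
Choose fixed cutoffs $\tilde\chi_i$, equal to $1$ within $\delta$ of $u_i$ and to $0$ beyond $2\delta$. Set
$$G_h=G+\sum_{i=0,1}\tilde\chi_i\big[P_i(\cdot,\theta_0)-G+G(u_i)\big],\qquad P=G_h+\int_{\theta_0}^\theta Q\,d\theta' .$$
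The integrand of $P_i$ is a central difference approximation to $\Phi'=f$. Its error is $h^2/6$ times a weighted average of $\Phi'''=(f\partial_\phi)^2f$. Consequently
$$G_h(u_i)=G(u_i),\qquad G_h'=F\,(1+O(h^2)),\qquad G_h=G+O_{k+1}(h^2).\tag{22}$$
Equations (6) and (8) now define $\hat U$ on $\Lambda$.

We claim that, as in (3), the envelope is a maximum:
$$\hat U(\phi,\psi)\ge K(\phi,\psi,\theta)\ \text{ for all }\theta\in J,\ \text{ with equality only at }\theta=\Theta(\phi,\psi).\tag{23}$$
Let $q=B\circ Y$. By (20), $q\ge cF(Y)^2$ and $|q_s|+|q_{ss}|\le CF(Y)^2$. For $s\le0$,
$$\int_{-\infty}^sF(Y)^2\,ds'=\int_{u_0}^{Y}\frac Fa\,d\xi\le CF(Y)^2 .$$
Applying (16) to $q_s$ therefore gives $\partial_s(Q\circ Y)=\gamma q\,(1+O(\epsilon))$. For $s\ge0$ the same estimate follows from the second expression in (21).

Since $hDT=\gamma\epsilon B$, the function $Q-\frac h2DT$ is strictly increasing in $\phi$. So $DK$ is strictly increasing in $\psi$, and by (7) it has the sign of $\psi-g(\phi,\theta)$. This is the sign of $\Theta-\theta$, which proves (23).

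**Step 4: the vacua.** We show that $\hat U=U^0$ at points of $\Lambda$ with $|\phi-u_i|\le\delta/2$. Let $K^i$ be (6) with $P_i$ in place of $P$, and write $\phi_\pm=g^{\pm1}(\phi,\theta)$. Near $u_i$, equation (11) says that
$$T_\phi=\frac{\phi_+-2\phi+\phi_-}{h^2}-V'(\phi).$$
Hence
$$K^i_1(\phi,\phi_+,\theta)=-\frac{\phi_+-\phi_-}{2h^2}-\frac{T_\phi}2=U^0_1(\phi,\phi_+),$$
$$K^i_2(\phi_-,\phi,\theta)=\frac{\phi_+-\phi_-}{2h^2}-\frac{T_\phi}2=U^0_2(\phi_-,\phi).$$
So $K^i-U^0$ has zero gradient in $(\phi,\psi)$ along the curve $\psi=g(\phi,\theta)$. It vanishes at $(u_i,u_i)$, and therefore vanishes along the curve.

Differentiating this identity in $\theta$ gives $DK^i=0$ on the curve. Thus $DP_i$ also solves (7), and $Q-DP_i$ is invariant under $g$. Iterating towards $u_i$ shows that $Q-DP_i$ equals its limit there, which is $0$ or $\gamma\nu$. It follows that $P-P_i$ is independent of $\phi$ within $\delta$ of $u_i$. So $K=K^i$ there, and $\hat U=U^0$ as claimed.

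Choose a smooth function $0\le\zeta\le1$, supported in the interior of $J$ and equal to $1$ on $[\log\frac34,\theta_+-\frac12]$, with derivatives bounded independently of $h$. Define
$$W=\zeta(\Theta)\,(\hat U-U^0)\quad\text{on }\Lambda .$$
This has compact support in $\Lambda$, which lies in $\{u_0<\phi<\psi<u_1\}$. Extend it by zero to the half plane $\phi\le\psi$, and then by symmetry. The result is $C^k$.

For $\theta\in[\theta_0,\theta_+-1]$, we have $U=\hat U$ on a neighbourhood of the curve $\psi=g(\phi,\theta)$, $\phi\in I$. So (9) proves (a), with $\Phi_v(z)=Y(\gamma z,\theta)$ and $\lambda(\theta)=v^2$.

**Step 5: the Bogomol'nyi bound.** We claim that for $\phi,\psi\in\bar I$,
$$hU(\phi,\psi)\ge G_h(\psi)-G_h(\phi),\ \text{ with equality if and only if }\psi=g(\phi,\theta_0).\tag{24}$$
As $U$ is symmetric and $G_h$ is strictly increasing, it suffices to consider $\phi\le\psi$. The points $(u_i,u_i)$ are trivial. Since $T(\cdot,\theta_0)=0$, the right side of (24) is $hK(\phi,\psi,\theta_0)$. So (23) proves the claim on the part of $\Lambda$ where $\frac34\le e^\Theta\le\frac43$.

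At any other point, put $p=(\psi-\phi)/h$ and $F=F(\phi)$. For $\gamma\le2$ we have $g-\phi=h\gamma F\,(1+O(h))$. So either $p\le\frac45F$ or $p\ge\frac54F$, and in both cases $(p-F)^2\ge c(p^2+F^2)>0$. By (22) and the Lipschitz continuity of $F$ on $\bar I$,
$$U^0-\frac{G_h(\psi)-G_h(\phi)}h=\tfrac12(p-F)^2+O(h)(p^2+F^2)>0 .$$
At such a point $U$ is either $U^0$ or a convex combination of $U^0$ and $\hat U$. Together with (23), this proves (24). It also shows that $U\ge0$.

Let $\pi:\mathbb R\to\bar I$ be the nearest point projection. Then $U(\phi,\psi)\ge U(\pi\phi,\pi\psi)$, because $U^0$ has this property and $W$ is supported in $I\times I$. Summing (24) over a field satisfying (1) gives
$$E_P\ge G_h(u_1)-G_h(u_0)=M .$$
Equality requires $\pi\phi$ to be an orbit of $g(\cdot,\theta_0)$. The nonconstant orbits are precisely the sequences $\Phi_0(x-x_0)$. They lie in $I$ and attain the bound. This proves (b).

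**Step 6: the continuum limit.** By symmetry it suffices to prove (c) at points $(\phi,\phi+hp)\in\Lambda$ with $p\le R$ and $\phi$ at least $\delta/2$ from the vacua. There $p\ge c\gamma$, where $\gamma=e^\Theta$. So $\gamma$ is bounded and $\eta=O(h^2)$. Constants may now depend on $R$.

By (16), (20) and (21), on fixed compact subsets of $I$,
$$Q=\gamma\int_{u_0}^\phi\frac{Fb}a\,d\xi+O_{k+1}(h^2)=\gamma[G-G(u_0)]+O_{k+1}(h^2).$$
With (22), this gives
$$P_\phi=\gamma F+O_k(h^2),\qquad T=(\gamma^2-1)V+O_k(h^2).$$

As a function of $(\phi,\theta)$, $p=(g-\phi)/h$ is $O_k(1)$ and has $Dp\ge c$. So $\Theta$ is $O_k(1)$ as a function of $(\phi,p)$. Put $\bar\phi=\phi+\frac12hp$. The midpoint rule, applied to (5) and to $P$, gives
$$p=\Big[\int_0^1\frac{d\tau}{f(\phi+\tau hp,\Theta)}\Big]^{-1}=\gamma F(\bar\phi)+O_k(h^2),$$
$$\frac{P(\phi+hp,\Theta)-P(\phi,\Theta)}h=p\int_0^1P_\phi(\phi+\tau hp,\Theta)\,d\tau=\gamma pF(\bar\phi)+O_k(h^2).$$
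Hence, by (2),
$$\hat U=\gamma pF(\bar\phi)-(\gamma^2-1)V(\bar\phi)+O_k(h^2)=\tfrac12p^2+V(\bar\phi)+O_k(h^2)=U^0+O_k(h^2),$$
which proves (c).

Finally, let $|v|\le v_0$. Then $\gamma=(1-v^2)^{-1/2}+O(h^2)$ and $a=1+O(h^2)$, so $Y(s,\theta)=\phi_K((1+O(h^2))s)$. Since $s\phi_K'(s)$ is bounded, the first part of (d) follows. By (6) and (8), the total energy of the moving kink telescopes:
$$E_K+E_P=\sum_x\big[P(\phi_+,\theta)-P(\phi,\theta)\big]=M+\int_{\theta_0}^\theta e^{\theta'}\nu(\theta')\,d\theta'=\gamma M+O(h^2).$$
This completes the proof. $\Box$

Antikinks are obtained by reflexion in $x$. Corrections belonging to different pairs of adjacent vacua have disjoint supports, so they may simply be added. Step 5 still applies, since $U\ge0$ on each square. If $F$ has finitely many zeros, or is periodic, and the hypotheses hold at each zero, then one lattice carries every type of kink at every velocity.

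Analyticity can be dropped at the cost of the rate of convergence. This gives a result under the hypotheses of [4].

**Corollary.** *Suppose that $F$ is only $C^1$, with adjacent simple zeros $u_0,u_1$. For small $h$ there are smooth functions $F^h$, converging to $F$ in $C^1_{\rm loc}$ as $h\to0$, and corrections $W$ to the conventional discretization of $F^h$, such that (a) and (b) hold with the same $M$, and the norms in (c) tend to zero.*

*Proof:* Approximate $F'$ locally uniformly by smooth functions which are constant near each $u_i$, and integrate. After adding small affine functions and rescaling, we obtain $F_j\to F$ in $C^1_{\rm loc}$, with $F_j$ linear near each $u_i$, $F_j(u_i)=0$ and $\int_IF_j=M$. For large $j$ these zeros are simple and $F_j>0$ on $I$, so the theorem applies. Choose $h_j\downarrow0$ with $h_j<h_*(F_j)$, so small that the bound in (c) for $F_j$ and $R=j$ is at most $1/j$ when $h\le h_j$. Use $F_j$ for $h\in(h_{j+1},h_j]$. $\Box$

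Since $W$ vanishes near the vacua, the phonons of the system are those of the conventional lattice. The resonances described in section 1 are therefore all still present, but the kinks $\Phi_v$ do not excite them.

## 5 Twistons

The twiston model considered in [4], which is also the $\phi^6$ model of [8], has an asymmetric kink and is not among the models treated in [13]. Take $F=\phi(\phi^2-1)$ on $I=(-1,0)$. Then $m_0=2$, $m_1=1$ and $M=\frac14$, and the velocity is given by
$$v^2=\frac{\sinh^2\gamma h}{\gamma^2h^2}-\frac1{\gamma^2}.$$
Since $V'=\phi-4\phi^3+3\phi^5$, the recursion (15) gives the left and right tails
$$\Phi_v=-1+y-\frac{18}{d_2}y^2+\cdots\quad(y\propto e^{\kappa_0z}),\qquad\Phi_v=-y+\frac4{d_3}y^3+\cdots\quad(y\propto e^{-\kappa_1z}),$$
each $d_n$ being evaluated at the appropriate vacuum. By (13), at fixed $\gamma$,
$$\kappa_0=2\gamma,\qquad\kappa_1=\gamma\big[1+\tfrac18\gamma^4h^2+O(h^4)\big].$$

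So the two tails contract at different rates, and the moving profiles are not rescalings of a single function. At $|v|=1$ the continuum kink collapses to a step, but the lattice kink does not. Equation (13) then gives $\kappa_i\sim(12m_i^2)^{1/4}h^{-1/2}$, so its width is of order $h^{1/2}$. For small $h$, the ratio $\kappa_0/\kappa_1$ is close to $2$ at rest and close to $\sqrt2$ at the speed of light.

## 6 Other methods

The inverse method of Flach, Zolotaryuk and Kladko [11] determines a one-site potential from one profile and one velocity. A two-site potential has room for a whole family of profiles, but these cannot be prescribed freely.

In particular, one cannot use the boosted continuum kinks. For any symmetric $C^2$ potential with $u_0$ as an equilibrium, (4) linearizes at $u_0$ to $\ddot w=\alpha(w_++w_-)+\beta w$. If $\phi_K(\gamma(x-vt))$ is a solution, its left tail gives
$$m_0^2(\gamma^2-1)=2\alpha\cosh(m_0\gamma h)+\beta ,$$
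which cannot hold on an interval of $\gamma$. Some departure from the continuum kinks, as in part (d) of the theorem, is therefore unavoidable.

The equations of Barashenkov and van Heerden [13] have the advantage of being explicit, and of applying on coarse lattices. One of their $\phi^4$ models is
$$\frac{1-\phi_+\phi_-}{1-\phi^2}\,\ddot\phi=\frac{\phi_+-2\phi+\phi_-}{h^2}+\frac\phi2(1-\phi_+\phi_-).$$
At $\phi=0$ the acceleration is $h^{-2}(\phi_++\phi_-)/(1-\phi_+\phi_-)$. This is not the sum of a function of $\phi_+$ and a function of $\phi_-$, so the equation is not of the form (4). The same test applies to their other $\phi^4$ model and to their sine-Gordon model with moving kinks. The present construction works for a general $F$, and keeps both the conserved energy $E_K+E_P$ and its topological bound.

The price is that $W$ is not given in closed form. It is obtained from the recursion (15), the geometrically convergent iteration (19), and quadratures. We have not estimated $h_*$, so the theorem does not say how coarse the lattice may be. The static kinks minimize the energy, but the stability of the moving kinks remains open.
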